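\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\RR{{\mathbb R}}
\newcommand\KK{{\mathbb K}}
\newcommand\KKt{{\mathbb K}\{\!\!\{t\}\!\!\}}
\newcommand\one{{\mathbf 1}}
\DeclareMathOperator{\Dr}{Dr}
\DeclareMathOperator{\rank}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\title{Rays and dimension of the Dressian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rays of the Dressians are shown to be universal: in rank at least three every rational tropical Pl\"ucker vector is the restriction of a ray, and realizability can be preserved.
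The connected matroids whose corank vectors are rays are characterized.
Both results extend work of Joswig and Schr\"oter on split matroids.
Further, their lower bound on the dimension of $\Dr(d,n)$ is proved to be asymptotically exact when $d\to\infty$ and $d=o(n)$.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
This paper is about the smallest and the largest cones of the \emph{Dressian} $\Dr(d,n)$, the fan of regular matroid subdivisions of the hypersimplex $\Delta(d,n)$.
Its points are the tropical Pl\"ucker vectors, or valuated matroids \cite{DW92}, and they parameterize tropical linear spaces \cite{Spe08,HJJS09}.
We will see that, from rank three on, the rays are as complicated as arbitrary rational points of this fan.

Herrmann, Joswig and Speyer obtained rays from rigid tropical point configurations \cite{HJS14}.
Our starting point is a theorem of Joswig and Schr\"oter \cite[Theorem~41]{JS17}.
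For a connected split matroid $M$ of rank $d$ on $n$ elements it says that the corank vector of the series-free lift $\Lambda M$ is a ray of $\Dr(d+1,n+2)$, which is realizable exactly if $M$ is.
Later Schr\"oter classified the rays which are multi-splits, and he found rays of $\Dr(3,9)$ that do not come from corank vectors \cite{Sch19}.

Here we compute, for \emph{every} connected matroid, the dimension of the cone of its corank vector.
It is the number of components of a graph on certain cyclic flats (Theorem~\ref{thm:corank}).
In particular, the theorem of Joswig and Schr\"oter holds without the split hypothesis (Corollary~\ref{cor:lift}).
Non-realizable rays, which they found from rank four on, exist already in rank three (Corollary~\ref{cor:nonrealizable}).

Our main result on rays goes beyond corank vectors.
For $d\geq3$ every rational point of $\Dr(d,n)$ extends to a ray of some $\Dr(d,N)$, without affecting realizability (Theorem~\ref{thm:universal} and Corollary~\ref{cor:universal}).
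For the corank vector of a loop-free matroid $N=3n+1$ suffices.
There are two consequences for fixed $d\geq 3$.
First, the logarithm of the number of rays of $\Dr(d,n)$ has order $n^{d-1}\log n$, just like the logarithm of the number of all cones (Corollary~\ref{cor:count}); series-free lifts only reach the order $n^{d-2}\log n$.
Second, there are rays which asymptotically attain Speyer's bound on the number of maximal cells (Corollary~\ref{cor:spread}).
This answers, to first order, a question from \cite[Question~35]{HJS14}, which was recently recalled in \cite{Has26}.

As for the largest cones, the bounds $\frac1n\binom nd-1\leq\dim\Dr(d,n)\leq\binom{n-2}{d-1}-1$ are given in \cite[Theorem~31]{JS17}.
Pendavingh proved the upper bound $\frac{3}{n-d+3}\binom nd$, and he conjectured that the cones from sparse paving matroids have maximal dimension \cite[Section~1]{Pen24}.
We bound the dimension by stability numbers of Johnson graphs (Theorem~\ref{thm:dim}).
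Asymptotically this replaces his constant $3$ by $d/(d-1)$, and it gives $\dim\Dr(d,n)\sim\frac1n\binom nd$ whenever $d\to\infty$ and $d=o(n)$.
So the conjecture holds asymptotically in that range, and it does so for $n=2d$ and almost all $d$, too (Corollary~\ref{cor:asymptotics}).
However, it fails by a constant factor for each fixed $d\geq3$ (Proposition~\ref{prop:laminar}).

\section{Matroid subdivisions and their secondary cones}
\noindent
Our notation follows \cite{JS17}; see \cite{Oxl11} for matroids and \cite{MS15} for tropical geometry.
A \emph{$(d,n)$-matroid} has rank $d$ and ground set $[n]$, where $0<d<n$ unless stated otherwise.
We write $e_S$ for the characteristic vector of a set $S$, and we let $\one=e_{[n]}$ and $x(S)=\sum_{i\in S}x_i$.
Distinct elements $i$ and $k$ of a matroid are \emph{exchangeable} if there are two bases of the form $B$ and $B-k+i$.
This relation generates the partition into connected components.
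The matroid polytope has dimension $n$ minus the number of components.
If a matroid is connected, then for any $i\neq k$ some basis contains $k$ but not $i$.

A function $\pi$ on the $d$-subsets of $[n]$, i.e., on the vertices of $\Delta(d,n)$, is a \emph{tropical Pl\"ucker vector} if for each $x\in\RR^n$ the sets $B$ which minimize $\pi(B)-x(B)$ are the bases of a matroid $M(\pi,x)$.
The polytopes of these matroids are the cells of the subdivision induced by $\pi$, and we identify cells with matroids.
The maximal cells are the connected ones, and each of them determines $x$ modulo $\RR\one$.
The \emph{tropical linear space} $L(\pi)$ consists of those $x$ for which $M(\pi,x)$ has no loops.
Equivalently, $\min_{i\in C}(\pi(C-i)+x_i)$ is attained at least twice for each $(d+1)$-set $C$; see \cite[Section~2]{Spe08}.
Hence $L(\pi)$ is closed under coordinate-wise minima and under adding multiples of $\one$.

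Throughout, $\KK$ is an algebraically closed field.
We say that $\pi$ \emph{lifts over $\KK$} if it is the vector of valuations of the maximal minors of a matrix over the Puiseux series $\KKt$.

Let $V(\pi)$ be the space of those functions $\sigma$ on the $d$-subsets which are affine on each cell of $\pi$.
For such $\sigma$ and small $|\varepsilon|$ the vectors $\pi+\varepsilon\sigma$ and $\pi$ induce the same subdivision.
So $V(\pi)$ is the linear span of \emph{the cone of $\pi$}, the cone of $\Dr(d,n)$ with $\pi$ in its relative interior.
Dimensions of cones are taken modulo the linear functions $B\mapsto y(B)$.
Thus the cone of $\pi$ has dimension $\dim V(\pi)-n$, and $\pi$ is a \emph{ray} if this number is one.

A \emph{slope} of $\sigma\in V(\pi)$ on a cell is a vector $y\in\RR^n$ such that $\sigma(B)-y(B)$ is constant on the bases of that cell.
If $i$ and $k$ lie in one component of the cell, then $y_i-y_k$ does not depend on the choice of $y$.

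\begin{lemma}\label{lem:glue}
Let a vector $y^C$ be given for each maximal cell $C$ of $\pi$.
Whenever $C\cap C'$ has codimension one, suppose that $y^C-y^{C'}$ is constant on each of the two components of the matroid $C\cap C'$.
Then there is a function $\sigma\in V(\pi)$ with these slopes, and it is unique up to an additive constant.
\end{lemma}
\begin{proof}
Label the edge of $\Delta(d,n)$ from $B$ to $B-k+i$ with $y^C_i-y^C_k$, where $C$ is a maximal cell containing it.
Any two such cells are joined by a chain of maximal cells in which consecutive members share a codimension one cell containing the edge.
So the label is well defined.
Each $2$-face of $\Delta(d,n)$ is a triangle and thus lies in a maximal cell.
Hence the labels sum to zero around each $2$-face, and therefore around each cycle.
They are the increments of a function $\sigma$, unique up to a constant.
The edges of a cell are edges of $\Delta(d,n)$, and so $\sigma$ has the required slopes.
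\end{proof}

The graph of $\Delta(d,n)$ is the \emph{Johnson graph} $J(d,n)$.
For a positive integer $h$ we call $\pi$ \emph{$h$-bounded} if it is integral and its values on adjacent nodes of $J(d,n)$ differ by at most $h$.

\begin{lemma}\label{lem:bounded}
If $\pi$ is integral and $M(\pi,x)$ is connected, then all differences $x_i-x_k$ are integers.
If $\pi$ is $h$-bounded and some basis of $M(\pi,x)$ contains $k$ but not $i$, then $x_i-x_k\leq h$.
\end{lemma}
\begin{proof}
For a basis $B$ which contains $k$ but not $i$ we have $x_i-x_k\leq\pi(B-k+i)-\pi(B)$, with equality if $B-k+i$ is a basis, too.
\end{proof}

\section{Stable sets and the dimension of the Dressian}
\noindent
Let $\alpha(d,n)$ be the maximal size of a stable set in $J(d,n)$.
The stable sets are the sets of non-bases of sparse paving matroids, and they are also known as constant weight codes of distance four.
The bounds of Graham and Sloane \cite{GS80} and of Johnson \cite{Joh62} read
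\begin{equation}\label{eq:johnson}
\frac1n\binom nd \ \leq \ \alpha(d,n) \ \leq \ \frac1{n-d+1}\binom nd \ = \ \frac1d\binom n{d-1} \enspace .
\end{equation}
For $3\leq d\leq n-3$ a stable set gives a cone of the Dressian whose dimension is the size of that set, and so $\dim\Dr(d,n)\geq\alpha(d,n)$; see \cite[Theorem~26 and Proposition~30]{JS17}.
The next observation shows that stable sets also control the dimension from above.

\begin{lemma}\label{lem:stable}
Let $\pi\in\Dr(d,n)$, and let $i,z\in[n]$ be distinct.
Let $U$ be the space of those $\sigma\in V(\pi)$ which are supported on the sets that contain $i$ but not $z$.
Then $\dim U\leq\alpha(d-1,n-2)$.
\end{lemma}
\begin{proof}
The linear forms $\ell_S:\sigma\mapsto\sigma(S+i)$, for the $(d-1)$-subsets $S$ of $[n]-i-z$, span the dual space of $U$.
Consider two adjacent sets $S=R+a$ and $S'=R+b$.
The sets obtained by adding two of $i,z,a,b$ to $R$ form an octahedral face of $\Delta(d,n)$.
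This face is either not subdivided or split into two pyramids, and so one of its three squares lies in a cell.
Hence two of the three forms
\[
\sigma(R+ia)+\sigma(R+zb)\,,\quad \sigma(R+ib)+\sigma(R+za)\,,\quad \sigma(R+iz)+\sigma(R+ab)
\]
agree on all of $V(\pi)$.
Their restrictions to $U$ are $\ell_S$, $\ell_{S'}$ and $0$.
In each case $\ell_S$ and $\ell_{S'}$ are linearly dependent.
Therefore, a basis chosen among the forms $\ell_S$ is indexed by a stable set of $J(d-1,n-2)$.
\end{proof}

\begin{theorem}\label{thm:dim}
For $2\leq d\leq n-2$ we have
\begin{equation}\label{eq:sum}
\dim\Dr(d,n) \ \leq \ \sum_{p=1}^{d-1}\ \sum_{q=1}^{n-d-1}\alpha(p,p+q) \enspace .
\end{equation}
For $3\leq d\leq n-4$ this implies
\begin{equation}\label{eq:closed}
\dim\Dr(d,n) \ \leq \ \frac d{d-1}\cdot\frac1{n-d-3}\binom nd \enspace .
\end{equation}
\end{theorem}
\begin{proof}
Let $V_z(\pi)$ be the subspace of $V(\pi)$ of the functions that vanish on all sets containing~$z$.
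Let $v(d,n)$ and $u(d,n)$ be the maximal dimensions of $V(\pi)$ and of $V_z(\pi)$, respectively.
Allowing the hypersimplex to be a point we have $v(0,n)=1$ and $u(d,d)=0$.

On each facet of $\Delta(d,n)$ the vector $\pi$ restricts to a tropical Pl\"ucker vector $\pi'$, and restriction maps $V(\pi)$ to $V(\pi')$.
For the facet $x_z=1$ the kernel is $V_z(\pi)$.
For the facet $x_i=0$, with $i\neq z$, the space $V_z(\pi)$ is mapped to $V_z(\pi')$, and the kernel of that map is the space $U$ from Lemma~\ref{lem:stable}.
This gives
\[
v(d,n) \ \leq \ v(d-1,n-1)+u(d,n) \quad\text{and}\quad u(d,n) \ \leq \ u(d,n-1)+\alpha(d-1,n-2) \enspace .
\]
By induction $v(d,n)\leq1+\sum_{p=0}^{d-1}\sum_{q=0}^{n-d-1}\alpha(p,p+q)$.
The $n-1$ terms with $p=0$ or $q=0$ equal one, and subtracting $n$ yields \eqref{eq:sum}.

By \eqref{eq:johnson} we have $\alpha(p,p+q)\leq\frac1{q+1}\binom{p+q}q$.
We sum over $p$, let $k=q+1$, and use that $\frac1k\leq\frac1{k+1}+\frac2{(k+1)(k+2)}$ for $k\geq2$.
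This bounds \eqref{eq:sum} by
\begin{align*}
\sum_{k=2}^{n-d}\frac1k\binom{d-1+k}k \ &\leq \ \frac1{d-1}\sum_{k=2}^{n-d}\left[\binom{d-1+k}{d-2}+\frac2{d-2}\binom{d-1+k}{d-3}\right]\\
&\leq \ \frac1{d-1}\left[\binom n{d-1}+\frac2{d-2}\binom n{d-2}\right]\\
&\leq \ \frac d{d-1}\cdot\frac{n-d+6}{(n-d+1)(n-d+2)}\binom nd \enspace .
\end{align*}
Now \eqref{eq:closed} follows from $(m+6)(m-3)\leq(m+1)(m+2)$ for $m=n-d$.
\end{proof}

\begin{corollary}\label{cor:asymptotics}
If $d\to\infty$ and $d/n\to0$, then $\dim\Dr(d,n)\sim\frac1n\binom nd\sim\alpha(d,n)$.
Further, $\dim\Dr(d,2d)\leq(1+o(1))\frac1d\binom{2d}d$, and $\dim\Dr(d,2d)\sim\alpha(d,2d)$ as $d$ runs through a set of integers of density one.
\end{corollary}
\begin{proof}
Only the last claim is not immediate from \eqref{eq:johnson} and \eqref{eq:closed}.
Averaging a stable set over the facets $x_i=0$, or over the facets $x_i=1$, shows that $\alpha(p,p+q)/\binom{p+q}p$ is non-increasing in $p$ and in $q$.
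Let $a_d$ be its value for $p=q=d$, so that $\frac1{2d}\leq a_d\leq\frac1d$.
Let $D$ be large, $k=\lceil2\log_2D\rceil$ and $D<d\leq2D$.
We use the identity $\sum_{p<r,\,q<s}\binom{p+q}p=\binom{r+s}r-1$.
The terms of \eqref{eq:sum} with $p,q\geq d-k$ contribute at most $a_{d-k}\binom{2d}d$, and the others at most $2\binom{2d-k}d\leq2^{1-k}\binom{2d}d$.
Thus
\[
1 \ \leq \ \frac{\dim\Dr(d,2d)}{\alpha(d,2d)} \ \leq \ \frac{a_{d-k}}{a_d}+\frac8D \enspace .
\]
The ratios $a_{d-k}/a_d$ are at least one, and their product over $D<d\leq2D$ telescopes to $\prod_{j=0}^{k-1}a_{D-j}/a_{2D-j}\leq5^k$.
So only $O(\sqrt D\log D)$ of them exceed $1+D^{-1/2}$.
It remains to let $D$ range over the powers of two.
\end{proof}

The rank must grow for sparse paving matroids to be asymptotically optimal.
To see this we nest designs, as Dukes did in his study of generalized laminar families \cite{Duk15}.

\begin{proposition}\label{prop:laminar}
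For each $d\geq3$ there is a constant $c>1$ such that $\dim\Dr(d,n)\geq c\cdot\alpha(d,n)$ for all large $n$.
\end{proposition}
\begin{proof}
Consider a family of subsets of $[n]$, with sizes between $d$ and $n-2$, such that any two are nested or share at most $d-2$ elements.
The hyperplanes $x(F)=d-1$, for $F$ in the family, define distinct splits of $\Delta(d,n)$ by \cite[Proposition~4]{JS17}.
Let $x\in\Delta(d,n)$ lie on the hyperplanes of two members $F$ and $G$.
If $F\subsetneq G$, then $x$ vanishes on $G-F$.
If $\#(F\cap G)\leq d-2$, then $x(F\cap G)\geq2(d-1)-d$ forces a coordinate to be one.
So $x$ lies in the boundary, i.e., the splits are compatible.
Any $m$ compatible splits span an $m$-dimensional cone of the Dressian; see \cite[Section~7]{HJ08}.

By \cite{Kee14}, for some $k>d$ there is a Steiner system, i.e., a family of $b=\frac1d\binom k{d-1}$ subsets of $[k]$ of size $d$ which covers each $(d-1)$-set exactly once.
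By \cite{Rod85} there are $(1-o(1))\binom n{d-1}/\binom k{d-1}$ subsets of $[n]$ of size $k$, any two of which share at most $d-2$ elements.
Take these $k$-sets together with a copy of the Steiner system inside each of them.
This family is as above, and it has $(1+\frac1b-o(1))\frac1d\binom n{d-1}$ members.
Now compare with \eqref{eq:johnson}.
\end{proof}

\begin{example}\label{ex:three}
For $d=3$ the Fano plane gives $b=7$, and the sum \eqref{eq:sum} can be evaluated.
We get $(\frac4{21}-o(1))n^2\leq\dim\Dr(3,n)\leq\lfloor n^2/4\rfloor-4$.
The bounds in \cite{JS17,Pen24} have the leading terms $n^2/6$ and $n^2/2$.
\end{example}

\section{Corank subdivisions and cyclic flats}
\noindent
In this section $M$ is a connected $(d,n)$-matroid, unless stated otherwise.
Its \emph{corank vector} $\rho=\rho(M):B\mapsto d-\rank(B)$ is a $1$-bounded tropical Pl\"ucker vector, which lifts over $\KK$ if and only if $M$ is realizable over $\KK$; see \cite[Lemma~27 and Theorem~35]{JS17}.
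A \emph{proper cyclic flat} is a flat, other than $\emptyset$ and $[n]$, which is a union of circuits.

For a set $F$ let $M_F=M(\rho,e_F)$.
Each $d$-set $B$ satisfies $\rho(B)-\#(B\cap F)=\#(B-F)-\rank(B)\geq-\rank(F)$.
Equality holds if and only if
\begin{equation}\label{eq:cell}
B\cap F\text{ spans }F\quad\text{and}\quad B-F\text{ is independent in }M/F \enspace .
\end{equation}
Such sets exist, and so they are the bases of $M_F$.
That is, $M_F$ is a free product of $M/F$ and $M|F$ in the sense of \cite{CS05}.

\begin{lemma}\label{lem:cells}
The maximal cells of $\rho$ are $M=M_\emptyset$ and the matroids $M_F$ for the proper cyclic flats $F$.
If $F\subseteq H$ are proper cyclic flats, $i\in F$ and $k\notin H$, then $i$ and $k$ are exchangeable in the common face of $M_F$ and $M_H$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:bounded} each maximal cell is of the form $M_F$ with $F\neq[n]$.
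By \eqref{eq:cell} an element outside $F$ but in its closure is a loop of $M_F$, and a coloop of $M|F$ is a coloop of $M_F$.
So $F$ is empty or a proper cyclic flat.

For the second claim let $B$ be the union of a basis of $M|F$ avoiding $i$, a basis of $(M|H)/F$ and a basis of $M/H$ containing $k$.
Then $B$ and $B-k+i$ satisfy \eqref{eq:cell} both for $F$ and for $H$.
The case $F=H$ shows that $M_F$ is connected.
\end{proof}

Let $Y$ be the space of all families of vectors $y^H\in\RR^n/\RR\one$, indexed by the proper cyclic flats, such that
\begin{enumerate}
\item[(a)] $y^H$ is constant on each component of $M|H$ and on each component of $M/H$, and
\item[(b)] $y^F_i-y^F_k=y^H_i-y^H_k$ whenever $i\in F\subseteq H$ and $k\notin H$.
\end{enumerate}

\begin{proposition}\label{prop:slopes}
The cone of $\rho$ has dimension $\dim Y$.
\end{proposition}
\begin{proof}
Modulo linear functions each $\sigma\in V(\rho)$ has a unique representative which vanishes on the bases of $M$.
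Let $y^H$ be its slope on $M_H$.
The common face of $M$ and $M_H$ is $M|H\oplus M/H$, which gives (a), and Lemma~\ref{lem:cells} gives (b).
The slopes determine $\sigma$.

Conversely, take a family in $Y$ and let $y^\emptyset=0$.
We check the hypothesis of Lemma~\ref{lem:glue} for two maximal cells $M_F$ and $M_H$ which meet in a cell $Z$ of codimension one.
If $F$ or $H$ is empty, then this is (a).
Otherwise, note that $e_F$ and $e_H$ both are slopes of $\rho$ on $Z$.
So $e_H-e_F$ takes exactly two values, and its level sets are the components of $Z$.
If these values are $\pm1$, then $e_F+e_H=\one$, and the bases of $Z$ minimize $\rho$.
Then $Z$ lies in a third maximal cell, $M$, which is impossible.

Hence we may assume that $F\subsetneq H$, and the components of $Z$ are $H-F$ and its complement.
On the complement $y^H-y^F$ is constant by (b).
By \eqref{eq:cell} each basis of $Z$ meets $H-F$ in a basis of $(M|H)/F$, and so this minor is connected.
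Thus $H-F$ lies in one component of $M|H$ and in one component of $M/F$.
By (a) both $y^H$ and $y^F$ are constant on $H-F$.
\end{proof}

To solve these equations we use the \emph{fundamental graph} of a basis $B$.
It has the node set $[n]$, and $k\in B$ is joined to $i\notin B$ if $B-k+i$ is a basis.
Its components are those of the matroid; see \cite[Section~4.3]{Oxl11}.
If $B\cap S$ spans $S$, then the subgraphs induced on $S$ and on $[n]-S$ are fundamental graphs of $M|S$ and $M/S$.

Let $H$ be a proper cyclic flat.
Each component $A$ of $M|H$ is a proper cyclic flat.
Dually, so is $[n]-C$ for each component $C$ of $M/H$.
A basis of $M$ which contains a basis of $H$ also contains bases of $A$ and of $[n]-C$.

\begin{lemma}\label{lem:disconnected}
Let $y\in Y$.
If $M|H$ is disconnected, then $y^H$ is constant on $[n]-H$.
If $M/H$ is disconnected, then $y^H$ is constant on $H$.
\end{lemma}
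\begin{proof}
Consider the fundamental graph of a basis which contains a basis of $H$.
This graph is connected.
So for the first claim it suffices to treat two elements $k,k'\notin H$ which are joined by a path whose inner nodes, if any, lie in $H$.
These nodes belong to a single component of $M|H$, and thus the path avoids some component $A$.
Then $k$ and $k'$ lie in one component of $M/A$.
We get $y^A_k=y^A_{k'}$ from (a), and $y^H_k=y^H_{k'}$ from (b).

Similarly, if $M/H$ is disconnected, a path between $i,i'\in H$ with inner nodes outside $H$ avoids some component $C$ of $M/H$.
Then $i$ and $i'$ lie in one component of $M|([n]-C)$, and we apply (a) to $[n]-C$ and (b) to $H\subseteq[n]-C$.
\end{proof}

\begin{definition}
A proper cyclic flat $H$ is \emph{balanced} if $M|H$ and $M/H$ are both connected or both disconnected.
The graph $\Gamma(M)$ has the balanced flats as its nodes, where distinct $F$ and $H$ are adjacent if $F\cap H$ is dependent and $F\cup H\neq[n]$.
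\end{definition}

The balanced flats of the first kind are the split flacets of \cite{JS17}.
Note that two balanced flats are adjacent if one contains the other.

\begin{theorem}\label{thm:corank}
Let $M$ be a connected $(d,n)$-matroid.
The dimension of the cone of $\rho(M)$ equals the number of components of $\Gamma(M)$.
In particular, $\rho(M)$ is a ray of $\Dr(d,n)$ if and only if $\Gamma(M)$ is non-empty and connected.
\end{theorem}
\begin{proof}
Let $y\in Y$.
For balanced $H$ we have $y^H=\lambda_He_H$ for some $\lambda_H\in\RR$, by (a) or by Lemma~\ref{lem:disconnected}.
Let $F$ and $H$ be adjacent.
The closure of a circuit in $F\cap H$ is a proper cyclic flat contained in both.
Applying (b) twice, with $i$ in this circuit and $k\notin F\cup H$, gives $\lambda_F=\lambda_H$.
So $y\mapsto\lambda$ is a linear map from $Y$ to the functions which are constant on the components of $\Gamma(M)$.
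By Proposition~\ref{prop:slopes} it suffices to show that it is bijective.

Let $H$ be any proper cyclic flat, $i\in H$ and $k\notin H$.
Let $A$ be the component of $i$ in $M|H$, let $C$ be the component of $k$ in $M/A$, and consider the proper cyclic flat $G=G(H,i,k)=[n]-C$.
Take the fundamental graph of a basis which contains a basis of $A$.
The set $C$ is connected in this graph.
So is $G$, since $A$ is connected and each component of $M/A$ has an edge to $A$.
Hence $G$ is balanced.
Applying (b) to $A\subseteq H$ and to $A\subseteq G$ yields
\begin{equation}\label{eq:inverse}
y^H_i-y^H_k \ = \ \lambda_{G(H,i,k)} \enspace ,
\end{equation}
and this proves injectivity.

Now let $\lambda$ be constant on the components of $\Gamma(M)$.
For fixed $H$ the right hand side of \eqref{eq:inverse} only depends on the component of $i$ in $M|H$ and on the component of $k$ in $M/H$, since the latter lies in one component of $M/A$.
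So it is independent of $i$ if $M|H$ is connected, and independent of $k$ if $M/H$ is connected.
In the remaining case $H$ is balanced and adjacent to each $G(H,i,k)$, and the right hand side is the constant $\lambda_H$.
In all cases \eqref{eq:inverse} defines a vector $y^H$ which satisfies (a).
If $i\in F\subseteq H$ and $k\notin H$, then $G(F,i,k)$ and $G(H,i,k)$ both avoid $k$ and contain the component of $i$ in $M|F$.
Thus they are equal or adjacent, and (b) holds.
Finally, a balanced flat $H$ is equal or adjacent to $G(H,i,k)$, and so $y$ is mapped to $\lambda$.
\end{proof}

\begin{example}
Let $M$ be the $(3,6)$-matroid whose proper cyclic flats are $12$, of rank one, and $1234$ and $1256$, of rank two.
The flat $12$ is not balanced, and the other two cover the ground set.
So the cone of $\rho(M)$ has dimension two.
After a free extension all three flats are balanced and pairwise adjacent, and we obtain a ray of $\Dr(3,7)$.
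\end{example}

The \emph{series-free lift} $\Lambda M$ arises from $M$ by a free extension by $f$, followed by a series extension at $f$ by $s$.
Its rank function is $S\mapsto\min\{\rank_M(S-fs)+\#(S\cap fs),\,d+1\}$, and it is connected whenever $M$ is loop-free.

\begin{corollary}\label{cor:lift}
Let $M$ be any $(d,n)$-matroid without loops and coloops.
The dimension of the cone of $\rho(\Lambda M)$ is the number of components of $M$.
In particular, $\rho(\Lambda M)$ is a ray of $\Dr(d+1,n+2)$ if and only if $M$ is connected.
It lifts over $\KK$ if and only if $M$ is realizable over $\KK$.
\end{corollary}
\begin{proof}
Circuits through $f$ or $s$ are spanning.
So the proper cyclic flats of $\Lambda M$ are the non-empty cyclic flats $H$ of $M$.
The contraction $(\Lambda M)/H$ is $\Lambda(M/H)$, or $U_{1,2}$ if $H=[n]$, and thus connected.
Hence $H$ is balanced if and only if $M|H$ is connected.
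In that case $H$ lies in a component of $M$, which is balanced, too.
Flats in distinct components are disjoint and so not adjacent.
Now Theorem~\ref{thm:corank} applies.
The last claim holds since free and series extensions, as well as minors, preserve realizability over an infinite field.
\end{proof}

\begin{corollary}\label{cor:nonrealizable}
Suppose that $3\leq d\leq n-3$ and $n\geq12$, or that $4\leq d\leq n-4$ and $n\geq10$.
Then $\Dr(d,n)$ has a ray which does not lift over any field.
\end{corollary}
\begin{proof}
Consider the connected matroids in which each proper cyclic flat has a connected restriction and contraction, and in which these flats form a non-empty connected poset.
Their corank vectors are rays by Theorem~\ref{thm:corank}.
This class is closed under duality.
It is also closed under free extensions, which do not change the proper cyclic flats.
So it suffices to find non-realizable members for $(d,n)=(3,12)$, $(4,10)$ and $(5,10)$.

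The simple $(3,9)$-matroid with the non-bases $123$, $456$, $157$, $168$, $247$, $269$, $348$, $359$ and $149$ is not realizable, as Pappus' theorem would make $789$ dependent.
Add one parallel element to each of $1$, $4$ and $9$.
The proper cyclic flats are now the three parallel pairs and the nine lines.
Each line contains one of the pairs, and the line through $149$ contains all of them.

The V\'amos matroid is not realizable, and it has four pairs $a,b,c,e$ such that $ab$, $ac$, $ae$, $bc$ and $be$ are its non-bases.
Add a point freely to the line $a$, and another one to the line $b$.
The proper cyclic flats are these two lines and the five planes.
Each plane contains one of the lines, and the plane $ab$ contains both.

In both examples the required minors are connected: each is loop-free of rank one, or of rank two with at least three parallel classes, or of rank three with a spanning circuit.
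For $(5,10)$ take the series-free lift of the V\'amos matroid, as in \cite[Corollary~42]{JS17}.
\end{proof}

\section{Extending tropical Pl\"ucker vectors to rays}
\noindent
We now make an arbitrary integral tropical Pl\"ucker vector $\pi\in\Dr(d,n)$ rigid by adding elements.
The new elements draw a unit grid on $L(\pi)$, together with some diagonals.
Forcing rigidity by triangles is an idea from \cite{HJS14}, which is also used in \cite{JS17}.

Let $W$ be a finite family of vectors in $\RR^n$, possibly with repetitions.
We view its members as new elements, and we let $E=[n]\sqcup W$.
An \emph{assignment} of a $d$-set $X\subseteq E$ is an injective map $\varphi:X\to[n]$ which fixes each element of $X\cap[n]$.

\begin{definition}
The \emph{extension of $\pi$ by $W$} is the function
\[
\pi^W(X) \ = \ \min_\varphi\Bigl(\pi(\varphi(X))-\sum_{w\in X\cap W}w_{\varphi(w)}\Bigr) \enspace ,
\]
where $\varphi$ ranges over the assignments of $X$.
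\end{definition}

This is an instance of inducing a valuated matroid through a weighted bipartite graph, and so $\pi^W$ is a tropical Pl\"ucker vector of rank $d$ on $E$; see \cite[Section~9.6]{Mur03}, and compare the Stiefel map of \cite{FR15}.
Its \emph{restriction} to the subsets of $[n]$ is $\pi$.

\begin{lemma}\label{lem:lift}
If the vectors in $W$ are integral, then $\pi^W$ lifts over $\KK$ if and only if $\pi$ does.
\end{lemma}
\begin{proof}
A lift of $\pi^W$ restricts to a lift of $\pi$.
Conversely, let $v_1,\dots,v_n$ be the columns of a lift of $\pi$, and add the columns $v_w=\sum_i\gamma_{wi}t^{-w_i}v_i$ with $\gamma_{wi}\in\KK$.
The minor of $X$ expands into a sum over the assignments of $X$, and distinct assignments contribute distinct monomials in $\gamma$.
So no exponent is smaller than $\pi^W(X)$, and the coefficient of $t^{\pi^W(X)}$ is a non-zero polynomial in $\gamma$.
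As $\KK$ is infinite, we can choose $\gamma$ such that none of these polynomials vanishes.
\end{proof}

From now on let $\pi$ be $h$-bounded with $0\in L(\pi)$, and let all vectors in $W$ lie in $\{0,1,\dots,h\}^n$.
We work in the set
\[
Q \ = \ \{x\in L(\pi)\mid\min_ix_i=0\text{ and }\max_ix_i\leq h\} \enspace .
\]
A \emph{region} is a subset of $Q$ defined by conditions of the form $x_i=c$ or $x_i\leq x_k+c$.
The second part of the next lemma uses the parameterization of local tropical linear spaces from \cite{Rin13}.

\begin{lemma}\label{lem:regions}
Each region is connected.
If $B$ is a basis of $M(\pi,0)$ and $u\in[0,h]^B$ has a zero coordinate, then some $x\in Q$ agrees with $u$ on $B$.
\end{lemma}
\begin{proof}
Let $x$ and $x'$ lie in a region.
The points $\min(x,x'+s\one)$ and $\min(x+s\one,x')$, for $0\leq s\leq h$, lie in that region, too, and they form a path from $x$ to $x'$.

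For the second claim extend $u$ by $x_i=\min_{b\in B}(\pi(B-b+i)-\pi(B)+u_b)$ for $i\notin B$.
The differences $\pi(B-b+i)-\pi(B)$ are non-negative, and one of them vanishes since $i$ is not a loop of $M(\pi,0)$.
So $0\leq x_i\leq h$.
No neighbor of $B$ in $J(d,n)$ has a smaller value of $\pi-x$.
As all edges of the subdivision are edges of $J(d,n)$, the set $B$ is a basis of $M(\pi,x)$.
Each $i\notin B$ lies in a neighbor with the same value, and hence $x\in L(\pi)$.
\end{proof}

We extend $x\in\RR^n$ to $\hat x\in\RR^E$ by $\hat x_w=\min_i(x_i-w_i)$.
Let $A_w(x)$ be the set of those $i$ which attain this minimum, and let $\widehat M_x=M(\pi^W,\hat x)$.

\begin{lemma}\label{lem:extension}
For $x\in L(\pi)$ each $w\in W$ is exchangeable in $\widehat M_x$ with each $i\in A_w(x)$.
Each maximal cell of $\pi^W$ equals $\widehat M_x$ for an integer point $x\in Q$.
\end{lemma}
\begin{proof}
Let $z\in\RR^E$, and let $x$ be its restriction to $[n]$.
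The bases of $M(\pi^W,z)$ are the sets $X$ in those pairs $(X,\varphi)$ which minimize
\begin{equation}\label{eq:cost}
\bigl(\pi(\varphi(X))-x(\varphi(X))\bigr)+\sum_{w\in X\cap W}\bigl(x_{\varphi(w)}-w_{\varphi(w)}-z_w\bigr) \enspace .
\end{equation}
For $z=\hat x$ a pair is optimal if and only if $\varphi(X)$ is a basis of $M(\pi,x)$ and $\varphi(w)\in A_w(x)$ for all $w\in X\cap W$.
If $x\in L(\pi)$ and $i\in A_w(x)$, pick a basis $B$ of $M(\pi,x)$ containing $i$.
Then $B$ and $B-i+w$ are bases of $\widehat M_x$, and this is the first claim.

Now let $M(\pi^W,z)$ be connected, and let $w\in W$.
There is an optimal pair with $w\in X$.
Replacing $w$ by $\varphi(w)$ cannot decrease \eqref{eq:cost}, and so $z_w\geq\hat x_w$.
For each $i\in[n]$ there is an optimal pair with $i\in X$ and $w\notin X$.
Replacing $i$ by $w$, assigned to $i$, shows that $z_w\leq x_i-w_i$.
Thus $z=\hat x$.
No $i\in[n]$ is a loop of $\widehat M_x$, and by the description of the optimal pairs we get $x\in L(\pi)$.

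By Lemma~\ref{lem:bounded} we may assume that $x$ is integral with minimal coordinate $x_k=0$.
Suppose that $x_i>h$.
Then $x_i-w_i>0\geq x_k-w_k$, and so $i$ lies in none of the sets $A_w(x)$.
For an optimal pair with $k\in X$ and $i\notin X$ the basis $\varphi(X)$ of $M(\pi,x)$ therefore contains $k$ but not $i$.
This contradicts Lemma~\ref{lem:bounded}.
\end{proof}

Now let $d\geq3$.
The independent pairs of the loop-free matroid $M(\pi,0)$ form a connected graph on $[n]$, and we fix a spanning tree $T$ of it.
We call $W$ a \emph{frame} if it contains
\begin{enumerate}
\item[(i)] the zero vector $o$, and the vectors $je_i$ for $i\in[n]$ and $1\leq j\leq h$,
\item[(ii)] the vector $he_i+he_k$ for each edge $ik$ of $T$, and
\item[(iii)] the vector $he_i+(h-1)e_k$ for one edge $ik$ of $T$.
\end{enumerate}
This list has $(h+1)n+1$ entries.
Repeating vectors gives frames of each larger size.

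\begin{lemma}\label{lem:grid}
Let $W$ be a frame.
If $x\in Q$ and $x_i$ is an integer, then $i$ and $o$ lie in one component of $\widehat M_x$.
The map $x\mapsto\widehat M_x$ is a bijection from the integer points of $Q$ to the maximal cells of $\pi^W$.
\end{lemma}
\begin{proof}
The vector $w=x_ie_i$ lies in $W$.
If $x_k=0$, then $i,k\in A_w(x)$ and $k\in A_o(x)$.
So the first claim follows from Lemma~\ref{lem:extension}.
Each element of $W$ is exchangeable with one of $[n]$, and thus $\widehat M_x$ is connected for integral $x$.
A maximal cell determines $x$ modulo $\RR\one$, and by Lemma~\ref{lem:extension} all of them occur.
\end{proof}

\begin{theorem}\label{thm:universal}
Let $d\geq3$, let $\pi\in\Dr(d,n)$ be $h$-bounded with $0\in L(\pi)$, and let $N\geq(h+2)n+1$.
Then, for each frame $W$ of size $N-n$, the extension $\pi^W$ is a ray of $\Dr(d,N)$ which restricts to $\pi$.
Moreover, it lifts over $\KK$ if and only if $\pi$ does.
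\end{theorem}
\begin{proof}
By Lemma~\ref{lem:lift} we only need to show that $\pi^W$ is a ray.
It is not linear by Lemma~\ref{lem:grid}, since the construction in Lemma~\ref{lem:regions} yields several integer points of $Q$.

Let $\sigma\in V(\pi^W)$.
For $x\in Q$ and elements $a,b$ in one component of $\widehat M_x$ let $\delta_{ab}(x)=y_a-y_b$, where $y$ is a slope of $\sigma$ on $\widehat M_x$.
If $x'$ is close to $x$, then $\widehat M_{x'}$ is a face of $\widehat M_x$, and $y$ is a slope there, too.
So $\delta_{ab}$ is locally constant on its domain.
By Lemma~\ref{lem:regions} it is constant on each region on which it is defined everywhere.
We apply this three times.

First, let $i\in[n]$ and $j\in\{0,\dots,h\}$.
The region $x_i=j$ is non-empty by Lemma~\ref{lem:regions}, and $\delta_{io}$ is defined on it by Lemma~\ref{lem:grid}.
Denote its value by $g_i(j)$.

Second, let $w=he_i+(h-c)e_k$ be a vector from (ii) or (iii), where $c\in\{0,1\}$.
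On the region $x_i=x_k+c$ we have $x_i-w_i=x_k-w_k\leq0$, while all other coordinates of $x-w$ are non-negative.
So $i,k\in A_w(x)$, and $\delta_{ik}$ is defined and constant on this region.
Some basis of $M(\pi,0)$ contains $i$, $k$ and, as $d\geq3$, a third element.
Giving the value zero to that element, Lemma~\ref{lem:regions} provides a point of $Q$ with $x_i=j+c$ and $x_k=j$, for each $j\in\{0,\dots,h-c\}$.
Hence $g_i(j+c)-g_k(j)$ does not depend on $j$.
Since $T$ is a spanning tree, (ii) shows that $g_1,\dots,g_n$ differ by constants only.
Then (iii) shows that $g_i(j)=\lambda j+g_i(0)$ for a common $\lambda\in\RR$.

The function $\pi^W$ has the slope $\hat x$ on $\widehat M_x$, and $\hat x_i-\hat x_o=x_i$.
So, after subtracting $\lambda\pi^W$ and a linear function from $\sigma$, all $g_i$ vanish.
At the integer points of $Q$ we now have $\delta_{io}=0$ and $\delta_{wo}=\delta_{wi}$ for all $i\in[n]$ and $w\in W$.

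Third, let $w\in W$, let $x,x'\in Q$ be integer points, and pick $i\in A_w(x)$ and $k\in A_w(x')$.
The integer point $\min(x-\hat x_w\one,\,x'-\hat x'_w\one)$ lies in $L(\pi)$, and any two of its coordinates differ by at most $h$.
It is coordinate-wise at least $w$, with equality at $i$ and $k$.
So adding a multiple of $\one$ gives an integer point $x''\in Q$ with $i,k\in A_w(x'')$.
The condition $i\in A_w(\cdot)$ defines a region on which $\delta_{wi}$ is defined, and likewise for $k$.
We obtain
\[
\delta_{wo}(x) \ = \ \delta_{wi}(x) \ = \ \delta_{wi}(x'') \ = \ \delta_{wk}(x'') \ = \ \delta_{wk}(x') \ = \ \delta_{wo}(x') \enspace .
\]
Hence $\sigma$ has the same slope on all maximal cells, and it is linear by the uniqueness in Lemma~\ref{lem:glue}.
That is, $V(\pi^W)$ is spanned by $\pi^W$ and the linear functions.
\end{proof}

\begin{corollary}\label{cor:universal}
For $d\geq3$ each rational point of $\Dr(d,n)$ is the restriction of a ray of some $\Dr(d,N)$ which lifts over the same fields.
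In particular, each regular matroid subdivision of $\Delta(d,n)$ is induced by a ray on a face of some $\Delta(d,N)$.
\end{corollary}
\begin{proof}
Scale $\pi$ to be integral.
By Lemma~\ref{lem:bounded} any maximal cell gives an integer point $x\in L(\pi)$, and $\pi-x$ satisfies the hypotheses of Theorem~\ref{thm:universal} for some $h$.
Both modifications can be undone on the extension.
They do not affect lifting, since they amount to replacing $t$ by a power of $t$ and to scaling columns.
Finally, the cones of $\Dr(d,n)$ are rational.
\end{proof}

Neither hypothesis can be dropped.
Up to scaling and linear functions each ray is rational, and so are its restrictions.
For $d=2$ the rays are trees with one inner edge, and their restrictions have at most one.

\begin{corollary}\label{cor:count}
For fixed $d\geq3$ the number of rays and the number of all cones of $\Dr(d,n)$ both are $\exp\Theta(n^{d-1}\log n)$.
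\end{corollary}
\begin{proof}
A cone is determined by the subdivisions of the octahedral faces \cite{OPS19}, and thus by the subdivisions of the $\binom n{d-2}$ faces $\Delta(2,n-d+2)$.
These correspond to trees with labeled leaves, and there are $\exp O(n\log n)$ choices for each.
This is the upper bound.

Let $m=\lfloor(n-1)/3\rfloor$.
The logarithm of the number of sparse paving $(d,m)$-matroids is $(1+o(1))\frac1m\binom md\log m$ by \cite{PP17}, and they are connected for large $m$.
Theorem~\ref{thm:universal} with $h=1$ extends their corank vectors to rays of $\Dr(d,n)$.
Such a ray determines the corank subdivision of $\Delta(d,m)$.
By Lemma~\ref{lem:cells} that subdivision has at most $2^m$ maximal cells, and the matroid is one of them.
So each ray arises at most $2^m$ times.
\end{proof}

The \emph{spread} of a tropical Pl\"ucker vector is its number of maximal cells.
On $\Dr(d,n)$ it is at most $\binom{n-2}{d-1}$ by \cite[Theorem~6.1]{Spe08}.

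\begin{corollary}\label{cor:spread}
For fixed $d\geq3$ the maximal spread of a ray of $\Dr(d,n)$ is $\bigl(1-O(n^{-1/2})\bigr)\binom{n-2}{d-1}$.
\end{corollary}
\begin{proof}
Let $m=\lfloor\sqrt n\rfloor$ and $h=m-3$, so that $(h+2)m+1\leq n$.
Apply Theorem~\ref{thm:universal} to the zero vector in $\Dr(d,m)$.
Here $Q$ consists of the points in $[0,h]^m$ with at most $d-1$ non-zero coordinates.
By Lemma~\ref{lem:grid} the resulting ray has spread at least $\binom m{d-1}h^{d-1}=(1-O(n^{-1/2}))\,n^{d-1}/(d-1)!$.
\end{proof}

\section{Concluding remarks and open questions}
\noindent
For fixed $d\geq3$ we have not determined the leading constant of the dimension.
Theorem~\ref{thm:dim} and Proposition~\ref{prop:laminar} place all limit points of $\dim\Dr(d,n)/\alpha(d,n)$ in the interval $(1,\frac d{d-1}]$.
For $d=3$ they lie between $8/7$ and $3/2$ by Example~\ref{ex:three}.

\begin{question}
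Does this ratio converge for fixed $d$, and do compatible systems of splits attain the limit?
\end{question}

For $n=2d$ the bounds \eqref{eq:johnson} and \eqref{eq:closed} differ asymptotically by a factor of two.
By Corollary~\ref{cor:asymptotics}, for almost all $d$ closing this gap is the same problem as for constant weight codes.

\smallskip

The number of elements in Theorem~\ref{thm:universal} is linear in $h$, although the differences of adjacent values of $\pi$ have only about $\log h$ digits.

\begin{question}
For fixed $d\geq3$, is each $h$-bounded point of $\Dr(d,n)$ the restriction of a ray whose number of elements is polynomial in $n$ and $\log h$?
\end{question}

\end{document}
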